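\documentstyle[12pt]{article}

\begin{document}
\begin{center}
{\Large{\bf Limit of squeezing for a damped oscillator with arbitrarily
kicked frequency in probability representation of quantum mechanics}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{abstract}\noindent
We consider the tomogram of a Caldirola--Kanai oscillator subject to a
white random force and find the smallest position dispersion that
parametric excitation of a given total force
$K=\int|\omega^2(t)-\omega_0^2|\,dt$ can produce from the stationary
state. The number, signs, times, and shapes of the pulses are arbitrary.
We prove that the optimal excitation is unique and obtain it explicitly
for weak, critical, and strong damping. Up to a threshold $K_c$ it is one
$\delta$-kick of frequency. Above $K_c$ it is one smooth pulse of inverted
potential followed by one $\delta$-kick. Squeezing is possible for every
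damping, and for large $K$ the least squeezing coefficient is
asymptotically $C\gamma\omega_0^2/K^3$ with an explicit constant
$C\approx59.9$.
\end{abstract}
\medskip

\section{Introduction}
A quantum state can be specified by the probability distributions of its
quadratures. These distributions form the optical tomogram~\cite{VogRis}
or, when scaling of the phase space is allowed along with rotation, the
symplectic tomogram~\cite{Mancini}. For quadratic Hamiltonians the
evolution is fixed by classical trajectories~\cite{Malkin}, so questions
about squeezing become questions about a classical oscillator.

A changing frequency is a standard source of squeezing. In~\cite{Janszky},
strong squeezing was obtained from repeated frequency jumps, and
in~\cite{Galve} the modulation of an undamped oscillator was optimized.
Expansion followed by a kick is the basis of $\delta$-kick cooling, whose
relation to time-optimal control was studied in~\cite{Dupays}. Impulses
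and smooth singular controls appear in frictionless cooling
in~\cite{Stefanatos}. In~\cite{Kremer}, an inverted potential was used to
squeeze a levitated oscillator by 11~dB.

For the damped oscillator of Caldirola and Kanai~\cite{cal41,kan48},
tomograms were obtained in~\cite{Safonov}, and periodic kicks were treated
in~\cite{Manko95}. Chernega and Man'ko~\cite{CM} found the tomogram after
one kick, $\omega^2(t)=\omega_0^2-2\kappa\delta(t)$. They concluded that
the kick can squeeze the position for weak damping and cannot do so for
strong damping. Their model has no fluctuations, and the position
dispersion in it tends to zero even without excitation. A limit of
squeezing becomes meaningful when the friction is accompanied by a random
force, which can be included in the Hamiltonian~\cite{Stevens}.

In~\cite{Asjad}, periodic kicks were shown to give stationary squeezing in
the presence of both friction and noise. For the same dynamics, protocols
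of least work were studied in~\cite{Gomez,Baldovin,Blaber}; they contain
$\delta$-kicks when the stiffness is unbounded. In~\cite{Cooling}, the
limit of cooling by a bounded nonnegative stiffness was considered, and
the optimum was found to be of bang-bang type. These works either
prescribe the excitation or optimize other quantities. We know of no
earlier determination of the best squeezing at a given total force of the
kicks.

Our aim is to solve this problem over all excitations and in all regimes
of damping. The necessary conditions that we use are a form of
Pontryagin's principle~\cite{Pontryagin}, and the passage from integrable
coefficients to measures is borrowed from extremal problems for
Sturm--Liouville eigenvalues~\cite{YanZhang}. The new steps are a
reflection argument, which excludes all longer sequences of pulses, and a
monotonicity identity, which gives uniqueness.

In Sec.~2, we express the tomogram and the squeezing coefficient through a
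classical trajectory. In Sec.~3, we derive the optimal excitation, state
the result (Sec.~3.5), and examine the cases of weak damping, strong
damping, and large force. Section~4 summarizes the results and their
scope.

\section{Tomography of a Damped Parametric Oscillator with a Random Force}
We put $\hbar=m=1$. The symplectic tomogram of a state $\hat\rho$ is
\begin{equation}
w(X,\mu,\nu)=\mbox{Tr}\left[\hat\rho\,\delta(X-\mu\hat q-\nu\hat p)\right].
\end{equation}
The optical tomogram is its value at $\mu=\cos\theta$, $\nu=\sin\theta$.
We take the Hamiltonian
\begin{equation}
\hat H=\frac12e^{-2\gamma t}\hat p^2
+e^{2\gamma t}\left[\frac12\omega^2(t)\hat q^2-F(t)\hat q\right],
\qquad\gamma>0,
\end{equation}
where $F$ is a classical Gaussian force with zero mean and
$\langle F(t)F(t')\rangle=2D\delta(t-t')$. The Heisenberg equations are
$\dot q=e^{-2\gamma t}p$ and $\ddot q+2\gamma\dot q+\omega^2(t)q=F$. The
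second moments of $q$ and $\dot q$ therefore obey the equations used
in~\cite{Asjad,Baldovin}.

The excitation acts between $t=0$ and the time $T$ of measurement. We use
the time $s=T-t$ counted backward from the measurement and write
\begin{equation}
\omega^2(t)=\omega_0^2+\lambda(s),\qquad\omega_0>0 .
\end{equation}
Here $\lambda$ is any finite signed measure on $s>0$ that vanishes for
$s>T$. It may contain $\delta$-kicks of both signs and pulses of any
shape. Its {\em total force} is the total variation $\|\lambda\|$. One
kick of~\cite{CM} has total force $2|\kappa|$.

Let $y(s)$ be the classical trajectory
\begin{equation}\label{y}
y''+2\gamma y'+(\omega_0^2+\lambda)y=0,\qquad u=y'+2\gamma y,
\end{equation}
with $u(0)=\mu$ and $y(0)=\nu e^{2\gamma T}$. At a kick of force $v$, the
function $y$ is continuous and $y'$ jumps by $-vy$. The derivative of
$u(s)q(T-s)+y(s)\dot q(T-s)$ equals $-y(s)F(T-s)$, so
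\begin{equation}\label{X}
\mu\hat q(T)+\nu\hat p(T)=u(T)\hat q(0)+y(T)\hat p(0)
+\int_0^Ty(s)F(T-s)\,ds .
\end{equation}
Thus, for any initial state, the tomogram at time $T$ is the initial
tomogram $w(X,u(T),y(T))$ convolved in $X$ with a Gaussian of dispersion
$2D\int_0^Ty^2ds$.

We start from the stationary state, which is Gaussian with zero means and
\[
\sigma_{q^2}=\frac{D}{2\gamma\omega_0^2},\qquad
\sigma_{p^2}=\frac{D}{2\gamma},\qquad\sigma_{qp}=0 .
\]
The uncertainty relation requires $D\ge\gamma\omega_0$. Continue $y$ to
all $s>T$ by Eq.~(\ref{y}). The quantity $E=u^2+\omega_0^2y^2$ satisfies
\begin{equation}\label{E}
dE=-4\gamma\omega_0^2y^2ds-(u_-+u_+)\,y\,d\lambda ,
\end{equation}
where $u_\mp$ are the left and right limits. Hence
$E(T)=4\gamma\omega_0^2\int_T^\infty y^2ds$, and (\ref{X}) gives
\begin{equation}\label{tom}
w(X,\mu,\nu,T)=\frac{1}{\sqrt{2\pi\sigma_X}}
\exp\left(-\frac{X^2}{2\sigma_X}\right),\qquad
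\sigma_X=2D\int_0^\infty y^2ds .
\end{equation}
The squeezing coefficient, defined as in~\cite{CM}, is
\begin{equation}\label{k}
k=\frac{\sigma_{q^2}(T)}{\sigma_{q^2}(0)}=4\gamma\omega_0^2J,\qquad
J=\int_0^\infty y^2ds,\qquad y(0)=0,\quad y'(0)=1 .
\end{equation}
It does not depend on $D$. Any other initial state with finite dispersions
gives the same $\sigma_{q^2}(T)$ in the limit $T\to\infty$ at fixed
$\lambda$, since $u(T)$ and $y(T)$ tend to zero.

\section{Damped Oscillator with Parametric Excitation of a Given Total Force}
We fix $K>0$ and minimize (\ref{k}) over all $\lambda$ on $(0,\infty)$
with $\|\lambda\|\le K$. The duration $T$ is free; the optimum will turn
out to have bounded support. We call the motion {\em free} on intervals
where $\lambda=0$, and we put
\begin{equation}
P(r)=r^2+2\gamma r+\omega_0^2,\qquad
a_*=\gamma+\sqrt{\gamma^2+\omega_0^2}.
\end{equation}
Note that $a_*>2\gamma$, $a_*-\gamma>\omega_0$, and
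$a_*^2-\omega_0^2=2\gamma a_*$. In free motion, $E$ and
$y'^2+\omega_0^2y^2$ decrease with $s$, while
$e^{2\gamma s}(y'^2+2\gamma yy'+\omega_0^2y^2)$ is constant.

\subsection{Conditions for the Optimum}
Let $g$ be the free solution with $g(0)=0$, $g'(0)=1$. Then
\begin{equation}\label{volt}
y(s)=g(s)-\int_0^sg(s-s')\,y(s')\,d\lambda(s').
\end{equation}
Since $|g|\le Me^{-\eta s}$ for some $M,\eta>0$, iteration gives
$|y|\le Me^{MK}e^{-\eta s}$. Similar bounds hold for $y'$ and for the
Green function $G(s,s')$ of Eq.~(\ref{y}). From a minimizing sequence one
can therefore extract a subsequence for which $\lambda$ converges weakly
and $y$ converges locally uniformly. Equation~(\ref{volt}) and the
integral $J$ pass to the limit, and a kick at $s=0$ has no effect. So the
minimum is attained. From now on, $\lambda$ is any minimizer.

The first variation of $J$ is $-\int\varphi\,d(\delta\lambda)$, where
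\[
\varphi=yz,\qquad z(s)=2\int_s^\infty G(s',s)y(s')\,ds',\qquad
z''-2\gamma z'+(\omega_0^2+\lambda)z=2y .
\]
The function $\varphi$ is continuous and vanishes at $0$ and $\infty$. It
is not identically zero, because $z(0)=2J$. The admissible set is convex,
so $\int\varphi\,d\lambda=K\max|\varphi|$. We multiply $y$ and $z$ by a
common constant to make $\max|\varphi|=1$. Then $\|\lambda\|=K$, and
\begin{quote}
the positive part of $\lambda$ is supported where $\varphi=1$, and the
negative part is supported where $\varphi=-1$.
\end{quote}
In particular, the support is a compact subset of $(0,\infty)$.

Put $I(s)=\int_s^\infty y^2ds'>0$. There are two identities,
\begin{equation}\label{AB}
y'z-yz'+2\gamma\varphi=2I,\qquad y'z'=y^2-\omega_0^2\varphi .
\end{equation}
The first is checked by differentiation. For the second, transport
$\lambda$ by the map $s\to s+\epsilon\chi(s)$, with $\chi(0)=0$ and
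$\chi'$ smooth and compactly supported. This preserves $\|\lambda\|$. In
the old variable, it multiplies $ds$ by $1+\epsilon\chi'$ in $J$ and in
the system $dy=y'ds$, $dy'=-(2\gamma y'+\omega_0^2y)ds-y\,d\lambda$. The
derivatives of $I(s)$ with respect to $y(s)$ and $y'(s)$ are
$2\gamma z-z'$ and $z$. The first variation of $J$ is therefore
\[
\int\chi'\left[y^2+(2\gamma z-z')y'-z(2\gamma y'+\omega_0^2y)\right]ds .
\]
It vanishes for all $\chi$, which proves the second identity almost
everywhere, and hence for one-sided limits everywhere.

Where $y\ne0$, put $r=y'/y$, so that $r'=-P(r)-\lambda$. From (\ref{AB})
we obtain
\begin{eqnarray}
\varphi'&=&2(r+\gamma)\varphi-2I,\label{C}\\
P(r)\varphi&=&2Ir+y^2,\label{D}\\
\varphi''&=&2(r+\gamma)\varphi'-4Ir-2\varphi\lambda .\label{F}
\end{eqnarray}

At a point where $\varphi=-1$, a negative kick would make $\varphi'$ jump
downward, which is impossible at a minimum. So there is no kick,
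$\varphi'=0$, and with $a=-r$ Eqs.~(\ref{C}) and (\ref{D}) give
\begin{equation}\label{minus}
a=I+\gamma,\qquad y^2=a^2-\omega_0^2\qquad(\varphi=-1).
\end{equation}
At a point where $\varphi=1$, let $b$ and $c$ be the left and right limits
of $r$. Both solve $P(r)=2Ir+y^2$. Since the point is a maximum,
(\ref{C}) gives
\begin{equation}\label{plus}
b\ge I-\gamma\ge c,\qquad b+c=2(I-\gamma),\qquad bc=\omega_0^2-y^2
\qquad(\varphi=1).
\end{equation}
Finally, let $s_e$ be the last point of the support. For $s>s_e$, we have
$I=E/(4\gamma\omega_0^2)$ and $z=u/(2\gamma\omega_0^2)$, that is,
\begin{equation}\label{tail}
I=\frac{y^2[(r+2\gamma)^2+\omega_0^2]}{4\gamma\omega_0^2},\qquad
\varphi=\frac{y^2(r+2\gamma)}{2\gamma\omega_0^2}.
\end{equation}
Thus $I\ge\omega_0|\varphi|$ there. Since $|\varphi(s_e)|=1$ and $I$
decreases,
\begin{equation}\label{Iw}
I\ge\omega_0\qquad\mbox{for }s\le s_e .
\end{equation}

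\subsection{Excitation between Two Zeros of the Trajectory}
Let $\Delta$ be the largest interval containing $s_e$ on which $y\ne0$,
and let $s_0\ge0$ be its left end. We choose the overall sign so that
$y>0$ on $\Delta$. By (\ref{AB}), $\varphi'(s_0)=2I>0$. By (\ref{C}),
$\varphi'<0$ at every zero of $\varphi$ inside $\Delta$. So $\varphi$
changes sign in $\Delta$ at most once, from plus to minus.

{\em The negative part of $\lambda$.} The set where $\varphi=-1$ has no
gaps in $\Delta$. Indeed, in a gap the motion would be free and $\varphi$
would have a negative maximum. There (\ref{C}) gives $r<0$, and (\ref{F})
gives $\varphi''>0$, a contradiction. If $\lambda$ has a negative part in
$\Delta$, this set is therefore an interval $[s_2,s_3]$ of positive
length. On it, (\ref{minus}) and the equation for $r$ give
\begin{equation}\label{pulse}
a'=-(a^2-\omega_0^2),\qquad\lambda=a'-P(-a)=-2a(a-\gamma)<0 .
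\end{equation}
We call this the {\em pulse}. It ends at $s_3=s_e$. There (\ref{minus})
and (\ref{tail}) give $(a^2-\omega_0^2)(a-2\gamma)=2\gamma\omega_0^2$,
that is, $a(s_3)=a_*$. Writing $a_0=a(s_2)>a_*$, we find the total force
of the pulse:
\begin{equation}\label{L}
L(a_0)=\int_{a_*}^{a_0}\frac{2a(a-\gamma)}{a^2-\omega_0^2}\,da .
\end{equation}

{\em The positive part of $\lambda$.} On the free stretch that precedes
$s_2$, the decrease of $y'^2+\omega_0^2y^2$ implies
\begin{equation}\label{low}
y^2\ge a_0^2-\omega_0^2\ge2\gamma a_*,\qquad I\ge a_*-\gamma
\qquad\mbox{wherever }|r|\le a_0 .
\end{equation}
If $r=\omega_0$ occurs on this stretch, then at that point
\begin{equation}\label{H}
2I\omega_0+y^2>2\omega_0^2+2\gamma\omega_0=P(\omega_0),
\end{equation}
and (\ref{D}) gives $\varphi>1$, which is impossible. Since $r\to+\infty$
at $s_0$, the stretch cannot extend back to $s_0$. Hence $\lambda$ always
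has a positive part in $\Delta$.

Let $s_1$ be the last point of its support, and let $b,c$ be the limits of
$r$ at $s_1$. We claim that $b>0$. If there is a pulse, then
$b\ge I-\gamma>a_*-2\gamma>0$. If there is none, then $s_1=s_e$, and
(\ref{tail}) with (\ref{plus}) gives
\begin{equation}\label{one}
c+2\gamma>0,\qquad b=\frac{\omega_0^2}{c+2\gamma},\qquad
y^2(s_1)=2\gamma b .
\end{equation}
On $(s_0,s_1)$ we have $\lambda\ge0$, so $r$ decreases whenever it is
nonnegative. Therefore $r>0$ on this whole interval. By (\ref{F}), the
product $\varphi'\exp[-2\int(r+\gamma)ds]$ strictly decreases there, and
it is nonnegative at $s_1-0$. So $\varphi'>0$ and $\varphi<1$ on
$(s_0,s_1)$.

Thus the positive part of $\lambda$ in $\Delta$ is one kick at $s_1$, of
force $v=b-c>0$. If there is a pulse, then also $\varphi<1$ on
$(s_1,s_2)$. Otherwise the same argument, started from a point of that
interval where $\varphi=1$, would give $\varphi(s_1)<1$.

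\subsection{Absence of Further Kicks}
We now prove that $s_0=0$, so that $\Delta$ contains the whole excitation.
Suppose that $s_0>0$. We shall replace the kick by a kick of the opposite
sign, applied on the other side of the zero $s_0$, and obtain a smaller
$J$. Put
\[
h=y(s_1),\qquad B=b+2\gamma,\qquad\xi=c+2\gamma=B-v .
\]
By (\ref{plus}), $B+\xi=2I+2\gamma>0$, so $|\xi|<B$.

{\em The reflected point.} Continue the free solution backward from
$s_1-0$. As $E$ grows backward, $u>hB$ for as long as $|y|\le h$, and so
$y'>hb>0$. The continuation therefore reaches $y=-h$ at some $s_-<s_0$,
and
\begin{equation}\label{refl}
-r=\frac{u}{|y|}+2\gamma>b+4\gamma\qquad\mbox{on }[s_-,s_0).
\end{equation}
The support of $\lambda$ does not meet $[s_-,s_0)$. If it did, then at its
last point there we would have $y^2\le h^2$, and the right limit of $a=-r$
would exceed $b+4\gamma$. On the other hand, (\ref{D}), (\ref{plus}), and
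(\ref{Iw}) at $s_1$ give
\[
h^2=P(b)-2Ib\le(b-\omega_0)^2+2\gamma b,\qquad b\ge\omega_0-\gamma .
\]
If $\varphi=-1$ at that last point, (\ref{minus}) yields
\[
y^2-h^2>2b(\omega_0+3\gamma)+16\gamma^2-2\omega_0^2
\ge4\gamma\omega_0+10\gamma^2>0 .
\]
If $\varphi=1$, then (\ref{D}) yields $y^2>P(-a)>P(b)>h^2$. Both cases
contradict $y^2\le h^2$. So the continuation is the true trajectory, and
$s_->0$ because $y(0)=0$.

{\em The new kick.} By (\ref{E}),
\[
4\gamma\omega_0^2J=E(0)-W,\qquad W=\int(u_-+u_+)\,y\,d\lambda .
\]
We keep $\lambda$ on $(0,s_-)$ and change the rest so as to increase $W$.
The old kick contributes $h^2(B^2-\xi^2)$ to $W$. Remove it, and apply at
$s_-$ a kick of force $-\tilde v$, where $\tilde v=B-|\xi|$ and
$0<\tilde v\le v$. Just before $s_-$ we have $u/y=-A$, with $A>B$ by
(\ref{refl}). The new kick contributes
\[
h^2\tilde v(2A-\tilde v)>h^2\tilde v(2B-\tilde v)=h^2(B^2-\xi^2).
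\]
If there is no pulse, this already contradicts the minimality of $J$.

{\em The new pulse.} Suppose that there is a pulse. After the new kick,
$|y|=h$ and the value of $-r$ is
\[
\tilde a=A-\tilde v+2\gamma>|\xi|+2\gamma .
\]
The old trajectory also leaves the level $h$ downward, at some
$s_4\in[s_1,s_2)$. If $c\le0$, take $s_4=s_1$. If $c>0$, then
$c^2<bc<\omega_0^2<a_0^2$, and the decrease of $y'^2+\omega_0^2y^2$ gives
$y(s_2)<h$; take for $s_4$ the time of return to $h$. Since $E$ decreases,
the old trajectory has $a=-r\le|\xi|+2\gamma<\tilde a$ at $s_4+0$.

On $(s_4,s_3]$ we have $a>0$, so we can use $\ell=-\ln|y|$ as the
independent variable. Write $|d\lambda|=\varrho(\ell)\,d\ell$. Then
\[
\frac{da}{d\ell}=\frac{P(-a)}{a}-\varrho(\ell),
\]
and the old pulse contributes $\int2e^{-2\ell}(a-2\gamma)\varrho\,d\ell$
to $W$. Apply to the new trajectory a negative pulse with the same density
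$\varrho(\ell)$, and nothing after it. Its total force is that of the old
pulse. The function $\tilde a(\ell)$ obeys the same equation, whose
right-hand side is locally Lipschitz for $a>0$ and grows linearly at
infinity. Hence $\tilde a>a$ throughout, and the new pulse contributes
more to $W$ than the old one.

The new excitation has total force at most $K$ and a smaller $J$. This
contradiction proves that $s_0=0$. Every minimizer is thus either one
kick, or one kick together with one pulse~(\ref{pulse}).

\subsection{Parameters of the Kick and the Pulse}
In both cases $y$ is proportional to $g$ up to $s_1$, so
\begin{equation}\label{s1}
s_1=\int_b^\infty\frac{dr}{P(r)},\qquad
g^2(s_1)=\frac{e^{-2\gamma s_1}}{P(b)} .
\end{equation}

{\em One kick.} From (\ref{one}) and $b-c=K$ we get
\begin{equation}\label{b}
b=\frac K2-\gamma+\sqrt{\left(\frac K2-\gamma\right)^2+\omega_0^2}.
\end{equation}
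By (\ref{E}), $k=1-g^2(s_1)(B^2-\xi^2)$. Since $B-\xi=K$ and
$B+\xi=P(b)/b$, the squeezing coefficient is
\begin{equation}\label{k1}
k_1(K)=1-\frac Kb\,e^{-2\gamma s_1}.
\end{equation}

{\em A kick and a pulse.} Take any $a_0\ge a_*$ and put
$P_0=P(-a_0)>0$. Follow the free motion backward from $s_2$. Then $r$
increases from $-a_0$, $P(r)$ stays positive, and
\begin{equation}\label{yI}
y^2(r)=(a_0^2-\omega_0^2)\exp\left(-\int_{-a_0}^r\frac{2x\,dx}{P(x)}\right),
\qquad
I(r)=a_0-\gamma+\int_{-a_0}^r\frac{y^2(x)\,dx}{P(x)} .
\end{equation}
The first integral is elementary, and by (\ref{E}) the second gives
\[
4\gamma\omega_0^2I=y^2[(r+2\gamma)^2+\omega_0^2]
-a_0^2(a_0-2\gamma)^2+\omega_0^4 .
\]
Since $\varphi<1$ on $(s_1,s_2)$, Eq.~(\ref{D}) shows that $c$ is the
smallest root $r>-a_0$ of
\begin{equation}\label{root}
2rI(r)+y^2(r)=P(r).
\end{equation}
The remaining parameters of the kick are
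\begin{equation}\label{bv}
b=2[I(c)-\gamma]-c,\qquad v(a_0)=b-c .
\end{equation}

This root exists for every $a_0\ge a_*$. The left-hand side of
(\ref{root}) starts from $-P_0$ and has derivative $2I$. If
$\gamma<\omega_0$, then $P$ has no real zeros, and (\ref{H}) gives a root
below $\omega_0$. If $\gamma\ge\omega_0$, then $r$ ranges up to the
smaller zero of $P$, which is negative. In this range
$y^2P\ge(a_0^2-\omega_0^2)P_0$, so $dI/dr\ge\mbox{const}/P^2$ and
$\int I\,dr$ diverges. The left-hand side tends to $+\infty$, and again
there is a root.

In both cases $|c|<a_0$. At the root, the derivative of the difference of
the two sides of (\ref{root}) equals $v$, so $v\ge0$. By (\ref{low}),
\begin{equation}\label{v2}
\frac{v^2}{4}=(I-\gamma)^2+y^2-\omega_0^2
\ge(a_*-2\gamma)^2+2\gamma a_*-\omega_0^2=4\gamma^2 .
\end{equation}
So the root is simple and depends smoothly on $a_0$.

We next show that $v(a_0)$ increases. Write $L'=dL/da_0>0$.
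Differentiating (\ref{yI}) at fixed $r$, we obtain
\[
\frac{\partial y^2}{\partial a_0}=\frac{2a_0L'}{P_0}\,y^2,\qquad
\frac{\partial I}{\partial a_0}=L'\left(\frac{2a_0I}{P_0}-1\right).
\]
Equations~(\ref{root}) and (\ref{bv}) then give
\[
v\,\frac{dc}{da_0}=-2L'\left(\frac{a_0P}{P_0}-c\right),\qquad
\frac{dv}{da_0}=2\frac{\partial I}{\partial a_0}
-\frac{4Ic}{P}\,\frac{dc}{da_0},
\]
where $P$, $I$, and $y$ are taken at $r=c$. Therefore
\begin{equation}\label{mono}
\frac{v}{4L'}\,\frac{dv}{da_0}
=\frac{2a_0I(I-\gamma)}{P_0}-\frac{2Ic^2}{P}-\frac v2
=\frac{1}{P_0}\left[(I-\gamma)\,U_1(c)+\frac{y^2}{P}\,U_2(c)\right],
\end{equation}
where
\[
U_1(r)=2a_0I-y^2-P_0,\qquad U_2(r)=(r^2+\omega_0^2)I-\gamma y^2+rP_0 .
\]
The last equality in (\ref{mono}) follows from
$U_2(c)=P\,(I-\gamma)+cP_0$ and $y^2=P-2Ic$. Now $U_1$, $U_2$, and
$dU_2/dr=2rI+y^2+P_0$ all vanish at $r=-a_0$, while
\[
\frac{dU_1}{dr}=\frac{2(a_0+r)y^2}{P}>0,\qquad
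\frac{d^2U_2}{dr^2}=2I>0 .
\]
Thus $U_1(c)$ and $U_2(c)$ are positive. Since $I>\gamma$, we conclude
that $dv/da_0>0$.

{\em The threshold.} The total force $v(a_0)+L(a_0)$ is continuous in
$a_0$ and increases strictly from
\begin{equation}\label{Kc}
K_c=v(a_*)\ge4\gamma
\end{equation}
to infinity. So for $K\le K_c$ the minimizer cannot contain a pulse.

For $K>K_c$ it cannot be a single kick. To see this, note that for
$a_0=a_*$ the functions (\ref{yI}) satisfy the first formula in
(\ref{tail}), and (\ref{root}) reduces to
$y^2(c+2\gamma)=2\gamma\omega_0^2$. So this trajectory is the one given by
(\ref{one}) with $K=K_c$, and it passes through $r=-a_*$ with
$y^2=2\gamma a_*$. As $K$ grows, $c=\omega_0^2/b-2\gamma$ decreases but
stays above $-a_*$. Hence $P>0$ on $[-a_*,c]$, and the one-kick trajectory
reaches $r=-a_*$ with
\[
y^2=\frac{2\gamma\omega_0^2}{c+2\gamma}\,
\exp\int_{-a_*}^c\frac{2x\,dx}{P(x)} .
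\]
The logarithmic derivative of this expression with respect to $c$ is
$-K/P(c)<0$. For $K>K_c$ it therefore exceeds $2\gamma a_*$, and
(\ref{tail}) gives $\varphi<-1$, which is impossible for a minimizer.

\subsection{The Limit of Squeezing}
A minimizer exists, and for each $K$ only one candidate is left. We have
proved the following result.

\medskip\noindent
{\em Let $\gamma$, $\omega_0$, and $K$ be positive. Among all excitations
of total force at most $K$, exactly one minimizes the squeezing
coefficient~(\ref{k}).

If $K\le K_c$, it is the kick $\lambda=K\delta(s-s_1)$, with $s_1$ and $b$
given by (\ref{s1}) and (\ref{b}), and $k_{\min}=k_1(K)$.

If $K>K_c$, let $a_0$ be the only solution of $v(a_0)+L(a_0)=K$, where
$L$, $c$, $b$, and $v$ are given by (\ref{L}) and (\ref{yI})--(\ref{bv}).
The optimal excitation consists of the kick $v\,\delta(s-s_1)$ and the
pulse
\begin{equation}\label{opt}
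\lambda(s)=-2a(a-\gamma),\qquad
a=\omega_0\coth\left[\omega_0(s-s_3)+\coth^{-1}\frac{a_*}{\omega_0}\right],
\qquad s_2\le s\le s_3,
\end{equation}
where $s_1$ is given by (\ref{s1}) and
\[
s_2=s_1+\int_{-a_0}^c\frac{dr}{P(r)},\qquad
s_3=s_2+\int_{a_*}^{a_0}\frac{da}{a^2-\omega_0^2}.
\]
The least squeezing coefficient is then
\begin{equation}\label{kmin}
k_{\min}=4\gamma\omega_0^2\left[\int_0^{s_1}g^2ds
+g^2(s_1)\,\frac{I(c)}{y^2(c)}\right].
\end{equation}}

In the physical time $t=T-s$, the pulse comes first. During it
$\omega^2(t)<0$, because $2a_*(a_*-\gamma)>\omega_0^2$, so the potential
is inverted. It is followed by free motion, the kick, free motion again,
and the measurement. The tomogram of the resulting state is (\ref{tom})
with this $\lambda$. By the continuity argument of Sec.~3.1, smooth
excitations approach $k_{\min}$ as closely as desired.

\subsection{The Case of Weak Damping}
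For $\gamma<\omega_0$, put $\Omega=(\omega_0^2-\gamma^2)^{1/2}$. Then
$s_1=\Omega^{-1}\arctan[\Omega/(b+\gamma)]$.

Let $\gamma\to0$ at fixed $K$ and $\omega_0$. From (\ref{L}),
$L\ge(\omega_0-\gamma)\ln[(a_0-\omega_0)/(a_*-\omega_0)]$, so $L\le K$
forces $a_0-\omega_0=O(\gamma)$. Then (\ref{yI}) gives $y^2=O(\gamma)$ and
$I=\omega_0+O(\gamma)$, and (\ref{v2}) gives $v^2=O(\gamma)$. Hence $b$
and $c$ tend to $\omega_0$. For $a_0=a_*$ we find
$y^2(c)\simeq2\gamma\omega_0$ and $I(c)-\omega_0\simeq(\pi+2)\gamma$, so
\begin{equation}
K_c\simeq\sqrt{8(\pi+2)\gamma\omega_0}.
\end{equation}
For fixed $K$, almost all the force goes into the pulse. Then
$y^2(c)\simeq a_0^2-\omega_0^2\simeq2\gamma\omega_0e^{K/\omega_0}$ and
$g^2(s_1)\to1/(2\omega_0^2)$. Formulas (\ref{kmin}) and (\ref{k1}) give
\begin{equation}
k_{\min}\to e^{-K/\omega_0},\qquad
k_1\to\left(\sqrt{1+\frac{K^2}{4\omega_0^2}}-\frac{K}{2\omega_0}\right)^2 .
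\end{equation}
The optimum thus recovers the exponential law of undamped parametric
squeezing, while one kick gives only a power law.

\subsection{Strong Damping}
For $\gamma>\omega_0$, put $\Omega=(\gamma^2-\omega_0^2)^{1/2}$.
Formula~(\ref{k1}) becomes
\begin{equation}
k_1=1-\frac Kb\left(\frac{b+\gamma-\Omega}{b+\gamma+\Omega}\right)^{\gamma/\Omega},
\end{equation}
and at critical damping $s_1=1/(b+\gamma)$. So $k_1<1$ for every $K>0$. By
(\ref{Kc}), no excitation does better when $K\le4\gamma$. For
$\omega_0\to0$ at fixed $K<2\gamma$, one obtains
$k_{\min}\to(1-K/2\gamma)^2$.

The negative conclusion of~\cite{CM} for strong damping concerns
$\kappa>0$, that is, a kick that lowers $\omega^2$. In the present model
it extends to every excitation of this sign. For $\gamma\ge\omega_0$ we
have $g\ge0$, so for $\lambda\le0$ all the terms of the iteration of
(\ref{volt}) are nonnegative. Hence $y\ge g$ and $k\ge1$. What prevents
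squeezing in this regime is the sign of the kick.

\subsection{Parametric Excitation of Large Force}
Let $K\to\infty$ at fixed $\gamma$ and $\omega_0$, so that
$a_0\to\infty$. In the variable $x=-a_0/r$, formulas (\ref{yI}) give
$y^2/a_0^2\to x^2$ and $I/a_0\to(2+x^3)/3$, uniformly on bounded intervals
of $x\ge1$. Equation~(\ref{root}) turns into
\begin{equation}
x^4-4x-3=0 .
\end{equation}
Its only root above unity is simple, $x\approx1.7844$. At this root
\[
I\simeq a_0\left(2+\frac1x\right),\qquad b\simeq a_0x^3,\qquad
v\simeq4a_0\left(1+\frac1x\right),\qquad L\simeq2a_0 .
\]
Thus $K\simeq a_0(6+4/x)$, and about 24\% of the force goes into the
pulse. Since $s_1\simeq g(s_1)\simeq1/b$, the bracket in (\ref{kmin}) is
asymptotically $(6x+4)/(3x^9a_0^3)$. Therefore
\begin{equation}\label{cubic}
k_{\min}\simeq C\,\frac{\gamma\omega_0^2}{K^3},\qquad
\sigma_{q^2}\simeq\frac{CD}{2K^3},\qquad
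C=\frac{4(6x+4)^4}{3x^{12}}\approx59.9 .
\end{equation}
The limiting dispersion depends only on the noise and on the force. For
comparison, the single kick (\ref{b}) gives $k_1\simeq\omega_0^2/K^2$, so
the pulse gains a full power of $K$.

\section{Conclusions}
We expressed the tomogram of a damped oscillator with a random force
through one classical trajectory, formula~(\ref{tom}), and found the least
position dispersion over all parametric excitations of a given total
force. The answer is (\ref{k1}) up to the threshold (\ref{Kc}) and
(\ref{kmin}) above it. In every regime of damping, the optimum contains
exactly one $\delta$-kick and at most one smooth pulse~(\ref{opt}). Any
train of several kicks with the same total force is strictly worse. For
large force, the dispersion obeys the cubic law (\ref{cubic}).

The squeezing coefficient here is measured against the stationary
dispersion. The position dispersion can be brought below the vacuum value
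$1/(2\omega_0)$ exactly when $k_{\min}<\gamma\omega_0/D$. The results
assume a white random force and $\omega_0>0$, and above the threshold they
require an inverted potential. We did not treat other quadratures, colored
noise, or the free particle, which has no stationary state.

\end{document}
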